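\documentclass[11pt, a4paper, reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\D}{\widehat{\mathcal{D}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\eps}{\epsilon}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\WK}{\mathrm{WK}}
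\newcommand{\ba}{\mathbf{a}}

\begin{document}

\title[Hodge integrals of bounded $\lambda$-degree]{Denominators of Hodge integrals of bounded $\lambda$-degree and the Liu--Xu conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14H10, 14C17; Secondary 11B68, 37K10}
\keywords{Hodge integrals, Minkowski numbers, divided powers, Toda hierarchy, Virasoro constraints}

\begin{abstract}
For all $g$ and $d$, we determine the least common denominator of the genus $g$ Hodge integrals whose $\lambda$ classes have total degree at most $d$.
A prime $p\ge5$ occurs in it with exponent $q+\nu_p(\min\{q,\lfloor 2d/(p-3)\rfloor\}!)$, where $q=\lfloor 2g/(p-1)\rfloor$.
For $d\ge g$ this is the theorem of Holmes that identifies the denominator with the Minkowski number $T_{2g}$.
For $d=0$ it is a conjecture of Liu--Xu, which we prove in full, including its prediction of the first extremal integral.
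We also show that the denominator $T_{2g}$ is unchanged when Hodge integrals are divided by their symmetry factors, and that $\psi$ classes alone then attain it.
\end{abstract}

\maketitle

\section{Introduction}

For $2g-2+n>0$, write $\M_{g,n}$ for the moduli stack of $n$-pointed stable curves of genus $g$.
Let $\psi_i$ be the cotangent class at the $i$-th marking and let $\lambda_j$ be the $j$-th Chern class of the Hodge bundle $\EE$.
The \emph{Hodge integrals} of genus $g$ are the rational numbers
\[
\int_{\M_{g,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}\lambda_1^{l_1}\cdots\lambda_g^{l_g},
\]
and we call $l_1+2l_2+\dots+gl_g$ the \emph{$\lambda$-degree} of such an integral.
In $\lambda$-degree zero they are the numbers $\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_g$ of the Witten--Kontsevich theorem \cite{Wit,Kon}.
The \emph{linear} Hodge integrals, which contain at most one $\lambda$ class, count branched covers \cite{ELSV}.
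Products of several $\lambda$ classes arise in Gromov--Witten theory \cite{FP}.

This paper computes the integers
\[
\D_{g,d}:=\text{least common denominator of the genus $g$ Hodge integrals of $\lambda$-degree $\le d$}.
\]
Both ends of this family have been studied.
Let $\nu_p$ denote the $p$-adic valuation, and recall that the \emph{Minkowski number} $T_m$ is given by
\[
\nu_p(T_m)=\sum_{i\ge0}\left\lfloor\frac{m}{(p-1)p^i}\right\rfloor
=\left\lfloor\frac{m}{p-1}\right\rfloor+\nu_p\left(\left\lfloor\frac{m}{p-1}\right\rfloor!\right).
\]
The case of unrestricted $\lambda$-degree is the main result of \cite{Hol}.

\begin{theorem}[Holmes]\label{thm:Holmes}
The Hodge integrals of genus $g$ have least common denominator $T_{2g}$.
\end{theorem}

At the other end, for $g\ge2$, the string and dilaton equations identify $\D_{g,0}$ with the integer $\mathcal{D}_g$ of Itzykson--Zuber \cite{IZ}.
On the basis of computations for $g\le20$, Liu--Xu proposed the following \cite[Conjecture~4.1]{LX07}; parts (i)--(iii) are also \cite[Conjecture~2.5]{LX09}.

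\begin{conjecture}[Liu--Xu]\label{conj:LX}
Let $g\ge2$. For a prime $p\ge5$, put $q=\lfloor 2g/(p-1)\rfloor$.
\begin{enumerate}
\item[(i)] $\nu_2(\mathcal{D}_g)=3g+\nu_2(g!)$.
\item[(ii)] $\nu_3(\mathcal{D}_g)=g+\nu_3(g!)$.
\item[(iii)] $\nu_p(\mathcal{D}_g)=q$.
\item[(iv)] Order the numbers $\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_g$ first by $n$ and then lexicographically. If $p\le 2g+1$, the first one with valuation $-q$ is $\langle\tau_{(p-1)/2}^{\,q}\,\tau_k\rangle_g$, where $k=3g-2-q(p-3)/2$.
\end{enumerate}
\end{conjecture}

Part (i) is proved in \cite{LX09} and part (ii) in \cite{Hol}.
For $p\ge 5$, Theorem~\ref{thm:Holmes} gives only $\nu_p(\mathcal{D}_g)\le q+\nu_p(q!)$.
Our main result says exactly how the extra term $\nu_p(q!)$ builds up as the $\lambda$-degree grows.

\begin{theorem}\label{thm:main}
Let $g,d\ge0$ be integers. For $p\in\{2,3\}$ we have $\nu_p(\D_{g,d})=\nu_p(T_{2g})$. For every prime $p\ge5$,
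\[
\nu_p(\D_{g,d})=\left\lfloor\frac{2g}{p-1}\right\rfloor+\nu_p\left(\min\left\{\left\lfloor\frac{2g}{p-1}\right\rfloor,\left\lfloor\frac{2d}{p-3}\right\rfloor\right\}!\right).
\]
\end{theorem}

The case $d=0$ gives parts (i)--(iii) of the conjecture, and a short additional argument gives part (iv).

\begin{corollary}\label{cor:LX}
Conjecture~\ref{conj:LX} holds.
\end{corollary}

Theorem~\ref{thm:main} also tells us at once which $\lambda$-degrees are needed in Theorem~\ref{thm:Holmes}.

\begin{corollary}
We have $\D_{g,d}=T_{2g}$ if and only if $d\ge\frac{p(p-3)}{2}\left\lfloor\frac{2g}{p(p-1)}\right\rfloor$ for all primes $p\ge5$.
\end{corollary}

For example, Liu--Xu \cite[\S4]{LX07} found the factor $5^6$ in the denominator of $\int_{\M_{10,1}}\psi_1^{19}\lambda_9$, although it does not divide $\mathcal{D}_{10}$.
We see that $\D_{10,d}$ equals $T_{20}/5$ for $d\le4$ and $T_{20}$ for $d\ge5$.

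Finally, both halves of Theorem~\ref{thm:Holmes} can be sharpened by passing to the coefficients of the generating series.
Let $\Aut(k)\subset S_n$ be the stabiliser of $k=(k_1,\dots,k_n)$.

\begin{corollary}\label{cor:sym}
For $g\ge2$, the numbers
\[
\frac{1}{|\Aut(k)|}\int_{\M_{g,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}\lambda_1^{l_1}\cdots\lambda_g^{l_g}\qquad(n\ge0,\ k_i\ge2)
\]
have least common denominator $T_{2g}$, and so do those among them of $\lambda$-degree zero.
\end{corollary}

\begin{remark}
The proof of Theorem~\ref{thm:main} uses Theorem~\ref{thm:Holmes} only for $p\in\{2,3\}$ and for integrals without markings.
The formula for $p\ge5$ remains correct for $p=3$ if $2d/(p-3)$ is read as $\infty$, which accounts for the difference between parts (ii) and (iii) of Conjecture~\ref{conj:LX}.
\end{remark}

\subsection{Proof strategy}

The level structures used in \cite{Hol} treat all Chern classes alike, so we need a different source of upper bounds.
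\begin{enumerate}
\item[(i)] Section~\ref{sec:linear} bounds linear Hodge integrals (Proposition~\ref{prop:linear}).
We start from the Lax operator that Takasaki \cite{Tak} attached to Hurwitz numbers; compare the intermediate long wave hierarchy in \cite{Bur,BR}.
A Cole--Hopf substitution gives a recursion with denominators $N!$, and divided powers control the resulting exponential.
\item[(ii)] Section~\ref{sec:general} extends the bound to all Hodge integrals (Corollary~\ref{cor:upper}).
Mumford's formula alone loses powers of $p$ through its Bernoulli numbers.
We construct a Virasoro transformation that cancels this loss.
Virasoro operators were used to compare Hodge and Witten--Kontsevich tau functions in \cite{Ale,LW}, and a related group action is studied in \cite{YZ}.
Here the transformation depends on $p$ and is chosen for its integrality.
\item[(iii)] Section~\ref{sec:lower} exhibits integrals that attain the bound (Proposition~\ref{prop:extremal}).
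They interpolate between those of Conjecture~\ref{conj:LX}(iv) and the one-pointed integrals used in \cite{Hol}.
\end{enumerate}
Corollaries~\ref{cor:LX} and~\ref{cor:sym} are proved in Section~\ref{sec:cor}.

\subsection{Statement on the use of generative AI}

The arguments and the text of this paper were produced by an AI system. No proof relies on computer calculation.

\section{An upper bound for linear Hodge integrals}\label{sec:linear}

In this section we prove the upper bound of Theorem~\ref{thm:main} for linear Hodge integrals, in a strengthened form needed later.
From now on, unless stated otherwise, $p\ge5$ is a fixed prime, $\nu=\nu_p$, $K=\overline{\QQ}_p$, and $\cO\subset K$ is the valuation ring.
For $g,d\in\frac12\ZZ_{\ge0}$ put
\[
s:=\frac{p-1}{2},\qquad q(g):=\left\lfloor\frac gs\right\rfloor,\qquad
b(g,d):=q(g)+\nu\left(\min\left\{q(g),\left\lfloor\frac{d}{s-1}\right\rfloor\right\}!\right).
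\]
The function $b$ is non-decreasing and superadditive. Legendre's formula gives
\begin{equation}\label{eq:Legendre}
\nu(n!)\le\left\lfloor\frac{n-1}{p-1}\right\rfloor\quad(n\ge1),\qquad\text{and hence}\qquad \nu(n!)<q(n)\quad(n\ge s).
\end{equation}

\subsection{Divided powers and potentials}

We use power series in $\eps,\delta,t_0,t_1,\dots$, and \emph{monomial} refers to these variables.
Coefficients may lie in $K[\xi,z^{\pm1}]$, where the valuation of a Laurent polynomial is the least valuation of its coefficients.
Write $\partial_k=\partial/\partial t_k$ and $\partial=\partial_0$.

Let $\cA$ be the set of series in which the coefficient of $\eps^i\delta^j\prod_k t_k^{m_k}/m_k!$ always has valuation at least $-b(i/2,j/2)$.
It is a ring, it is stable under every $\partial_k$, and by \eqref{eq:Legendre} it contains $\eps^{n-1}/n!$ for all $n\ge1$.

Give $\eps,\delta,t_k$ the \emph{weights} $-1,1,2k-2$, and all other variables weight $0$.
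Call a series \emph{admissible} if all its monomials have weight at least $-2$ and none of them is of the form $\delta^j$ with $j\ge0$.

\begin{lemma}\label{lem:PD}
If $f\in\cA$ is admissible, then $f^n/n!\in\cA$ for all $n$. In particular $e^f\in\cA$.
\end{lemma}
\begin{proof}
The elements $f\in \cA$ with all $f^n/n!\in\cA$ form an ideal.
Each coefficient of $f^n$ involves finitely many terms of $f$, so we may assume that $f$ is a single term.
Put $\eta=\eps^{p-1}\delta^{p-3}/p$.
The ideal contains $\eps$, $t_k$ and $\eta$.
It therefore contains $t_k^m/m!$ and $\eta^m/m!$ for $m\ge1$, because $(mn)!/(m!^n\,n!)$ is an integer.
This settles the terms involving some $t_k$.
Any other term has monomial $\eps^i\delta^j$ with $i\ge1$ and $j\ge i-2$.
If $i<p-1$, it lies in $\eps\cA$.
Otherwise $m=\min\{\lfloor i/(p-1)\rfloor,\lfloor j/(p-3)\rfloor\}$ is positive, and the term lies in $(\eta^m/m!)\cA$.
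\end{proof}

A \emph{potential} is a series
\[
F=\sum_{g\ge0,\,n\ge1}\frac{\eps^{2g}}{n!}\sum_{k_1,\dots,k_n}\delta^{2d}\,\langle\tau_{k_1}\cdots\tau_{k_n}\rangle^F_g\;t_{k_1}\cdots t_{k_n},\qquad d=3g-3+n-\sum_ik_i,
\]
whose \emph{correlators} $\langle\cdots\rangle_g^F\in K$ vanish when $d<0$.
Terms of a potential that do not depend on $t$ are always discarded.
A potential is homogeneous of degree $6$ for the grading
\begin{equation}\label{eq:grading}
\deg\eps=3,\qquad\deg\delta=-1,\qquad\deg t_k=2-2k,
\end{equation}
so nothing is lost by setting $\delta=1$.
For $c=\sum_{k\ge2}c_kx^k$, substituting $t_k+c_k\delta^{2k-2}$ for $t_k$ produces another potential $F^c$.

\begin{definition}
A potential $F$ is \emph{bounded} if $F^c\in\cA$ for every $c\in x^2\cO[[x]]$.
\end{definition}

For $\ba=(a_1,\dots,a_r)\in K^r$, let $F_\ba$ be the potential with correlators
\begin{equation}\label{eq:Fa}
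\int_{\M_{g,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}\prod_{i=1}^r\bigl(1-a_i\lambda_1+a_i^2\lambda_2-\cdots\bigr).
\end{equation}
In this case $d$ is the $\lambda$-degree. We write $F_\WK=F_{(0)}$ and $F_\lin=F_{(1)}$.

\subsection{A Burgers equation}

Fix $c\in x^2\cO[[x]]$, let $F=F_\lin^c$, and put
\[
w=\partial^2F,\qquad R=\sum_{N\ge0}R_Nz^N=1+\sum_{k\ge0}z^{k+1}\partial\partial_kF,\qquad D=\sum_{k\ge0}(t_{k+1}+c_{k+1}\delta^{2k})\partial_k,
\]
with $c_1=0$. The genus $g$ part of $w$ has weight $4g-2$, so $w$ is admissible.
The string equation says that $(\partial-D)F-t_0^2/2$ does not depend on $t$. Differentiating it gives
\begin{equation}\label{eq:string}
(\partial-D)\partial F=t_0,\qquad(\partial-D)\partial_{k+1}F=\partial_kF,\qquad(\partial-D)R=zR.
\end{equation}

Let $h=\eps\delta$, $y=1+\delta\xi$ and $\nabla=(e^{h\partial}-1)/(h\partial)$.
Define $S=S[w]$, a series in $z$ vanishing at $z=0$, by
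\begin{equation}\label{eq:Burgers}
\partial_zS=\nabla w+\delta^{-2}\Bigl(h\partial S+y\bigl(\exp((e^{-h\partial}-1)S)-1\bigr)\Bigr).
\end{equation}
With $\Delta_i=\sum_{j\ge i}(-1)^j\eps^{j-1}\delta^{j-i}\partial^j/j!$ for $i=1,2$, this reads
\begin{equation}\label{eq:Burgers2}
\partial_zS=\nabla w+\eps(\Delta_2+\xi\Delta_1)S+(1+\delta\xi)\sum_{m\ge2}\eps^m\delta^{m-2}\frac{(\Delta_1S)^m}{m!}.
\end{equation}
Thus $S$, written in terms of $\xi$, has no negative powers of $\delta$, and its coefficient of $z^N$ is divisible by $\eps^{N-1}$.

Let $\sM$ be the map, linear over all variables other than $y$ and $\xi$, with
\[
\sM(y^j)=\prod_{i=0}^{j-1}\left(1-\frac{i\delta^2}{z}\right).
\]
The coefficient of $(\delta^2/z)^l$ here is a polynomial in $j$ of degree $2l$, so its $n$-th finite difference vanishes for $n>2l$. Consequently
\begin{equation}\label{eq:moments}
\sM(\xi^n)=\delta^{-n}\sM((y-1)^n)\in\ZZ[\delta,z^{-1}].
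\end{equation}

\begin{proposition}\label{prop:Burgers}
We have $\nabla R=\sM(e^{S})$.
\end{proposition}
\begin{proof}
The shift by $c$ commutes with both sides, so assume $c=0$.
Both sides have degree $0$ for \eqref{eq:grading} with $\deg z=-2$ and $\deg y=0$, so assume $\delta=1$.
Introduce variables $x,\vartheta_1,\vartheta_2,\dots$ and set
\[
v_\mu=\eps\frac{\mu^{\mu+1}}{\mu!}\vartheta_\mu e^{\mu x},\qquad t_k=\sum_{\mu\ge1}\mu^kv_\mu,\qquad
H=\sum_\mu\frac{v_\mu}{\mu^2}+\frac12\sum_{\mu,\mu'}\frac{v_\mu v_{\mu'}}{\mu+\mu'}+F.
\]
By the ELSV formula \cite{ELSV}, $\tau=\exp(H/\eps^2)$ is the generating series of single Hurwitz numbers.
Here $\eps$ marks simple branch points, $e^x/\eps$ marks the degree, and $\mu\vartheta_\mu$ marks a part $\mu$ of the profile.
By \cite{Oko}, up to an elementary factor it is a specialised tau function of the 2D Toda hierarchy, with times $\vartheta_\mu$ and lattice shift $\Lambda=e^{\eps\partial_x}$.
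Its dressing operator $W=1+\sum_{j\ge1}W_j(x)\Lambda^{-j}$ satisfies
\begin{gather}
(W\Lambda^\mu W^{-1})_0=(\Lambda-1)\frac{\partial\log\tau}{\partial\vartheta_\mu},\label{eq:Toda1}\\
\eps\frac{\partial W}{\partial x}=-V\Lambda^{-1}W,\qquad V=e^x\,\frac{\tau(x+\eps)\tau(x-\eps)}{\tau(x)^2},\label{eq:Toda2}
\end{gather}
where $(\cdot)_0$ is the coefficient of $\Lambda^0$.
Equation \eqref{eq:Toda1} holds for every Toda tau function \cite{UT}.
Equation \eqref{eq:Toda2} is the first negative flow, rewritten as in \cite[\S3]{Tak}.

On functions of $t$, the derivative $\partial_x$ acts as $D$.
By the string equation, $\partial_xH=\sum_\mu v_\mu/\mu+\partial F$ up to a constant. Together with \eqref{eq:string}, this gives
\begin{gather*}
\partial_x^2H=w,\qquad \partial_x^j(x+w)=\partial^jw\quad(j\ge1),\\
\partial_x\frac{\partial H}{\partial\vartheta_\mu}=\eps\frac{\mu^\mu}{\mu!}e^{\mu x}R(\mu),\qquad
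\partial_x^j\bigl(e^{\mu x}R(\mu)\bigr)=e^{\mu x}\partial^jR(\mu).
\end{gather*}
Hence the right side of \eqref{eq:Toda1} is $\frac{\mu^\mu}{\mu!}e^{\mu x}\nabla R(\mu)$.
Moreover $U:=\int_0^1\Lambda^r(x+w)\,dr$ satisfies
\begin{equation}\label{eq:U}
U=x+\nabla w,\qquad\partial_x^jU=\partial^j\nabla w\quad(j\ge1),\qquad\log V=\int_{-1}^0U(x+r\eps)\,dr.
\end{equation}

To compute the left side, write $W(x)W(x+z\eps)^{-1}=\sum_jY_j(z)\Lambda^{-j}$, so that the left side of \eqref{eq:Toda1} is $Y_\mu(\mu)$.
By \eqref{eq:Toda2}, $(\partial_z-\eps\partial_x)Y_j=V\Lambda^{-1}(Y_{j-1})$.
By \eqref{eq:U}, the series $\Psi_j=Y_j\exp\int_0^{z-j}U(x+r\eps)\,dr$ then satisfy $(\partial_z-\eps\partial_x-U)\Psi_j=\Lambda^{-1}(\Psi_{j-1})$.
So $\Psi=e^{-zy}\sum_jy^j\Psi_j$ solves
\[
\partial_z\Psi=\bigl(U+\eps\partial_x+y(\Lambda^{-1}-1)\bigr)\Psi,\qquad\Psi|_{z=0}=1.
\]
This says that $\log\Psi$ solves \eqref{eq:Burgers} with $(U,\partial_x)$ in place of $(\nabla w,\partial)$.
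Now $S-z\nabla w$ is a universal series in the derivatives $\partial^j\nabla w$ with $j\ge1$, so \eqref{eq:U} gives $\log\Psi=zx+S$. Therefore
\[
Y_\mu(\mu)=\Psi_\mu(\mu)=[y^\mu]\,e^{\mu y+\mu x+S(\mu)}=\frac{\mu^\mu}{\mu!}e^{\mu x}\,\sM(e^S)\big|_{z=\mu}.
\]
This proves the identity for positive integers $z$ and for $t_k=\sum_\mu\mu^kv_\mu$.
In each total degree in $\eps$ and $t$, both sides are polynomials in $z^{\pm1}$ and finitely many $t_k$.
The linear forms $\sum_\mu\mu^kv_\mu$ are independent, so the identity holds in general.
\end{proof}

\subsection{Conclusion}

\begin{proposition}\label{prop:linear}
The potential $F_\lin$ is bounded.
\end{proposition}
\begin{proof}
\textit{Claim: if $w'\in\cA$ is admissible, then $\nabla^{-1}\sM(e^{S[w']})\in\cA$.}

Write $S[w']=\sum_{N\ge1}S_Nz^N/N!$.
The operators $\nabla^{\pm1},\Delta_1,\Delta_2$ preserve $\cA$.
The coefficient of $z^N/N!$ in $(\Delta_1S)^m/m!$ is the sum of $\prod_B\Delta_1S_{|B|}$ over the partitions of $\{1,\dots,N\}$ into $m$ blocks $B$.
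So \eqref{eq:Burgers2} and induction give $S_N\in\eps^{N-1}\cA$, and thus $S[w']\in\cA$.

Apart from $\nabla w'$, each term on the right of \eqref{eq:Burgers} is a multiple of $\delta^{-2}$ times a product of factors $(h\partial)^jS$ with $j\ge1$.
As $h\partial$ raises weights by $2$, induction on $N$ shows that $S[w']$ has weights at least $-2$, whether it is written in terms of $y$ or of $\xi$.
Since it reduces to $zw'$ at $\eps=0$, it is admissible.
Lemma~\ref{lem:PD} and \eqref{eq:moments} now prove the claim.

Next, by \eqref{eq:string},
\begin{equation}\label{eq:fixed}
w=t_0+\sum_{k\ge1}(t_k+c_k\delta^{2k-2})R_k.
\end{equation}
Consider the total degree in $\delta,t_1,t_2,\dots$, and suppose that the part $w'$ of $w$ of degree less than $n$ lies in $\cA$. This holds for $n=1$.
No operation in \eqref{eq:Burgers2} or \eqref{eq:moments} lowers the degree.
By Proposition~\ref{prop:Burgers} and the claim, the part of $R$ of degree less than $n$ therefore lies in $\cA$.
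By \eqref{eq:fixed}, so does the part of $w$ of degree at most $n$. Induction gives $R\in\cA$.

Finally, iterating the second equation of \eqref{eq:string} yields
\begin{equation}\label{eq:unstring}
\partial_kF=\sum_{j\ge0}(-D)^jR_{k+j+2}.
\end{equation}
The sum converges because $D$ strictly raises the degree in which $\delta$ counts $1$ and $t_k$ counts $k$.
As $D$ preserves $\cA$, all $\partial_kF$ lie in $\cA$, and hence $F=F_\lin^c\in\cA$.
\end{proof}

\section{An upper bound using the Virasoro constraints}\label{sec:general}

In this section we pass from $F_\lin$ to $F_\ba$.
Section~\ref{sec:symp} shows that integral symplectic transformations preserve boundedness.
Sections~\ref{sec:Stirling} and~\ref{sec:Vir} construct one that takes $F_\lin$ to $F_\ba$.

\subsection{Integral symplectic transformations}\label{sec:symp}

We recall Givental's formalism \cite{Giv}.
Equip $\cH=K((x))$ with the form $\mathrm{Res}\,f_1(-x)f_2(x)\,dx$ and the Lagrangian subspaces $\cH_+=K[[x]]$ and $\cH_-=x^{-1}K[x^{-1}]$.
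Let $\cG$ be the group of continuous symplectic maps $G$ with $Gx^k\in x^k+x^{k+1}K[[x]]$ for all $k\in\ZZ$.
An element $Ax^k=\sum_{l>k}A_{l,k}x^l$ of its Lie algebra acts on $e^{F/\eps^2}|_{\delta=1}$ by
\[
\widehat A=-\sum_{k,l\ge0}A_{l,k}\tilde t_k\partial_l+\frac{\eps^2}{2}\sum_{k,l\ge0}(-1)^kA_{l,-k-1}\partial_k\partial_l,
\]
where $\tilde t_1=t_1-1$ and $\tilde t_k=t_k$ otherwise.
This is a Lie algebra representation by operators that raise the degree \eqref{eq:grading}.
It therefore exponentiates to an action $F\mapsto G\cdot F$ of $\cG$ on potentials. We need two facts about this action.

First, the Virasoro constraints \cite{Wit,Kon}, in the form \cite[\S3]{Giv}, state that $\widehat{L}_me^{F_\WK/\eps^2}=0$ for $m\ge1$, where
\[
L_mx^k=(k+\tfrac12)(k+\tfrac32)\cdots(k+m+\tfrac12)\,x^{k+m}.
\]
Second, Mumford's formula \cite{Mum}, in the form of \cite{FP} and \cite[\S4]{Giv}, states that
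\begin{equation}\label{eq:Mumford}
F_\ba=e^{-\gamma_\ba}\cdot F_\WK,\qquad\gamma_\ba(x)=\sum_i\gamma(a_ix),\qquad\gamma(x)=\sum_{k\ge1}\frac{B_{k+1}}{k(k+1)}x^k,
\end{equation}
where the $B_k$ are the Bernoulli numbers and $e^{-\gamma_\ba}$ acts on $\cH$ by multiplication.

Write $\cO((x))=\cO[[x]][x^{-1}]$.

\begin{proposition}\label{prop:stable}
If $F$ is bounded and $G\in\cG$ preserves $\cO((x))$, then $G\cdot F$ is bounded.
\end{proposition}
\begin{proof}
The map $G$ is block triangular for $\cH_+\oplus\cH_-$.
It is the product of its block diagonal part and a map $1+A$ with $A\cH_+=0$ and $A\cH_-\subset\cH_+$.
Both factors lie in $\cG$ and preserve $\cO((x))$, so we treat them separately.

Let $G$ be block diagonal, and write $t=\sum_kt_kx^k$.
At $\delta=1$ we have $(G\cdot F)^c(t)=F^{c'}(G^{-1}t)$, where $c'=G^{-1}(c-x)+x\in x^2\cO[[x]]$.
Each correlator of $(G\cdot F)^c$ is thus an $\cO$-linear combination of correlators of $F^{c'}$ with the same $g$ and no larger $d$. Since $b$ is non-decreasing, $G\cdot F$ is bounded.

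Now let $G=1+A$. It acts by $\exp(\frac{\eps^2}{2}\sum V_{kl}\partial_k\partial_l)$ with $V_{kl}\in\delta^{2k+2l+2}\cO$, and this commutes with the shift by $c$.
By Wick's formula, $\partial_{k_1}\cdots\partial_{k_n}(G\cdot F)^c$ at $t=0$ is a $\delta$-adically convergent sum over connected graphs $\Gamma$ with $n\ge1$ labelled legs.
Edges carry the $V_{kl}$, vertices carry derivatives of $F^c$ at $t=0$, and $\Gamma$ is counted with the factor
\begin{equation}\label{eq:graphfactor}
\eps^{2b_1(\Gamma)}/|\Aut\,\Gamma|,
\end{equation}
where $b_1$ is the first Betti number.
Sum first over the trees without legs that hang from the rest of the graph.
This leaves only graphs in which every vertex without legs has valence at least $2$, and it moves the point of evaluation from $t=0$ to the solution $t=\rho$ of
\[
\rho_k=\sum_lV_{kl}\,(\partial_lF^c)(\rho).
\]
One-point correlators vanish in genus $0$, so $\rho=0$ at $\eps=0$.
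By homogeneity, the monomials of $\rho_k$ are then of the form $\eps^{2g}\delta^{6g-2+2k}$ with $g\ge1$, so $\rho_k$ is admissible.
Taylor's formula, Lemma~\ref{lem:PD} and induction on the power of $\delta$ show that all $\rho_k$, and all derivatives of $F^c$ at $\rho$, lie in $\cA$.

It remains to show that \eqref{eq:graphfactor} lies in $\cA$ for the graphs that are left.
We use a classical argument.
Suppose that $\sigma\in\Aut\,\Gamma$ has order $p$ and acts trivially on $H_1(\Gamma,\QQ)$.
It reverses no edge, and its fixed subgraph $\Gamma^\sigma$ contains the legs.
The Lefschetz formula gives $\chi(\Gamma^\sigma)=1-b_1(\Gamma)$, which forces $\Gamma^\sigma$ to be connected with $b_1(\Gamma^\sigma)=b_1(\Gamma)$.
So $\Gamma$ is obtained from $\Gamma^\sigma$ by attaching trees without legs. Hence $\Gamma=\Gamma^\sigma$, a contradiction.
A Sylow $p$-subgroup of $\Aut\,\Gamma$ therefore embeds in $\mathrm{GL}_m(\QQ)$ with $m=b_1(\Gamma)$, and its order divides $T_m$ by Minkowski's theorem \cite{Min}.
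We conclude since $\nu(T_m)\le mp/(p-1)^2\le 2m/(p-1)$.
\end{proof}

\subsection{The Stirling series at $p$}\label{sec:Stirling}

The series $e^\gamma$ is not integral. The next lemma, a form of the Kummer congruences, isolates the reason.
Let $\zeta$ run over the $(p-1)$-th roots of unity in $\ZZ_p$ and put
\[
\omega(u)=\sum_{k\ge1}\frac{u^{k+1}x^k}{k(k+1)},\qquad\ell(x)=\frac1p\sum_\zeta\omega(\zeta).
\]

\begin{lemma}\label{lem:Kummer}
We have $e^{\gamma-\ell}\in1+x\ZZ_p[[x]]$.
\end{lemma}
\begin{proof}
For $0\le a<p$, let $a+pe_a$ be the Teichm\"uller representative of $a$.
The multiplication formula $B_n=\sum_{a=0}^{p-1}\sum_j\binom njB_jp^{j-1}a^{n-j}$ and Taylor's formula give
\[
\gamma-\ell=\sum_{a=0}^{p-1}\sum_{j\ge1}(B_j-e_a^j)\frac{p^{j-1}}{j!}\,\omega^{(j)}(a).
\]
The terms with $j=1$ are $\ZZ_p$-multiples of $\log(1-ax)$.
For $j\ge2$ we have $\omega^{(j)}(a)=(j-2)!\,(x/(1-ax))^{j-1}$, and $(B_j-e_a^j)p^{j-1}/(j(j-1))$ lies in $p\ZZ_p$.
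This is clear for $j=2,3$, and for $j\ge4$ the valuation is at least $j-2-\log_5j\ge1$.
Both kinds of term have integral exponentials.
\end{proof}

\subsection{A Virasoro transformation}\label{sec:Vir}

\begin{proposition}\label{prop:Vir}
Let $\ba\in\cO^r$ satisfy $\sum_ia_i^{p-2}=1$.
Then there is $\Phi\in\cG$ such that $\Phi\cdot F_\WK=F_\WK$ and $e^{-\gamma_\ba}\Phi e^{\gamma}$ preserves $\cO((x))$.
\end{proposition}
\begin{proof}
In this proof $z=1/x$, and we identify $\cH$ with $z^{-1/2}K((x))$, so that $L_m=z(-\partial_z)^{m+1}$.
Put $f(z)=\ell(x)$ and $f_\ba(z)=\sum_i\ell(a_ix)$.
By Lemma~\ref{lem:Kummer}, we may replace $\gamma$ and $\gamma_\ba$ by $f$ and $f_\ba$.

\textit{Step 1: a change of variable.}
Let $U(x)=\prod_\zeta(1-\zeta x)^\zeta\in\ZZ_p[[x]]$ and $U_\ba(x)=\prod_iU(a_ix)$.
Termwise differentiation gives
\begin{equation}\label{eq:dlog}
pf'(z)=\log(1-x^{p-1}),\qquad pz\,df'(z)=d\log U,\qquad pz\,df_\ba'(z)=d\log U_\ba.
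\end{equation}
Both $U$ and $U_\ba$ begin with $1-\frac{p-1}{p-2}x^{p-2}$.
Since $p-2$ is a unit, we may extract $(p-2)$-th roots of $1-U$ and $1-U_\ba$ in $\cO[[x]]$.
So the unique series $\varphi=x+\cdots$ with $U(\varphi(x))=U_\ba(x)$ has coefficients in $\cO$.
The substitution $x\mapsto\zeta x$ multiplies both $\log U$ and $\log U_\ba$ by $\zeta^{-1}$, so uniqueness gives $\varphi(\zeta x)=\zeta\varphi(x)$. Put
\[
\tilde z=1/\varphi(x),\qquad u_0=f'(\tilde z),\qquad v_0=\tilde z-z.
\]
Both $u_0$ and $f_\ba'(z)$ are series in $x^{p-1}$ with leading term $-x^{p-1}/p$.
Hence $\phi(u_0)=f_\ba'(z)$ for some $\phi\in u+u^2K[[u]]$. By \eqref{eq:dlog},
\begin{equation}\label{eq:match}
\tilde z\,du_0=z\,df_\ba'(z),\qquad\text{that is,}\qquad\phi'(u_0)=\tilde z/z.
\end{equation}
The series $pf''(\tilde z)$ is a unit of $\cO((x))$, and $d/d\tilde z$ preserves $\cO((x))$.
So $d/du_0$ maps $\cO((x))$ into $p\cO((x))$, and we obtain
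\begin{equation}\label{eq:derivs}
\phi^{(k)}(u_0)\in p^{k-1}\cO((x)),\qquad f^{(k)}(\tilde z)\in p^{-1}\cO((x))\qquad(k\ge2).
\end{equation}

\textit{Step 2: the operator.}
Write $\phi$ as the time one flow of a vector field $X(u)\partial_u$ with $X\in u^2K[[u]]$, and set
\[
\Phi:=\exp\bigl(zX(\partial_z)\bigr)=\sum_{n\ge0}\frac{z^n}{n!}\bigl(\phi(\partial_z)-\partial_z\bigr)^n.
\]
The two expressions agree because both send $e^{uz}$ to $e^{\phi(u)z}$.
The first is the exponential of a series in the $L_m$ with $m\ge1$, so $\Phi$ lies in $\cG$ and fixes $F_\WK$.

Define a pairing, bilinear over series in $x$, by $(u^i,v^j)=i!$ if $i=j$ and $(u^i,v^j)=0$ otherwise.
It converges $x$-adically on $K[zu][[x]]\times K[[xv,x]]$.
Up to an overall power of $z$, all series paired below lie in these rings.
For $E(z)=z^{-k-1/2}$ with $k\in\ZZ$, the second expression for $\Phi$ gives
\[
\Phi(e^fE)=\bigl(e^{z(\phi(u)-u)},\;e^{f(z+v)}E(z+v)\bigr).
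\]
Multiplication by $e^{v_0u}$ is adjoint to the translation of $v$ by $v_0$, and likewise with the variables exchanged.
As $zu_0$ and $xv_0$ lie in $xK[[x]]$, these operations converge, and
\[
\bigl(P(u),Q(v)\bigr)=e^{-u_0v_0}\bigl(P(u+u_0)e^{-v_0u},\;Q(v+v_0)e^{-u_0v}\bigr).
\]
In our case the linear terms of both exponents cancel, by \eqref{eq:match} and the definition of $u_0$.
The constant terms add up to $C=zf_\ba'(z)+f(\tilde z)-\tilde zu_0$.
By \eqref{eq:match} we have $dC=df_\ba$, and both series vanish at $x=0$, so $C=f_\ba$. Thus
\begin{equation}\label{eq:saddle}
e^{-f_\ba}\Phi(e^fE)=\Bigl(\exp\sum_{k\ge2}z\phi^{(k)}(u_0)\frac{u^k}{k!},\;\;E(\tilde z+v)\exp\sum_{k\ge2}f^{(k)}(\tilde z)\frac{v^k}{k!}\Bigr).
\end{equation}

\textit{Step 3: integrality.}
Replace $u$ by $u/\sqrt p$ and $v$ by $\sqrt p\,v$, which preserves the pairing.
By \eqref{eq:derivs}, the $k$-th coefficient of either exponent in \eqref{eq:saddle} then lies in $(p^{k/2-1}/k!)\,\cO((x))$.
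For $k\ge3$ we have $\nu(p^{k/2-1}/k!)\ge1/2$.
This is clear for $k<p$, and for $k\ge p$ the valuation is at least $(k-3)/4$ by \eqref{eq:Legendre}.
Since $1/2>1/(p-1)$, the terms with $k\ge3$ have integral exponentials.
So the right side of \eqref{eq:saddle} has the form
\[
z^{-1/2}\bigl(e^{\alpha u^2}P(u),\;e^{\beta v^2}Q(v)\bigr),
\]
where $\alpha$, $\beta$ and all coefficients of $P$ and $Q$ lie in $\cO((x))$.
The contribution of $u^n$ and $v^n$ to this pairing is a finite $\cO((x))$-linear combination of numbers $n!/(m!\,m'!)$ with $2m\le n$ and $2m'\le n$.
These are integers, so \eqref{eq:saddle} lies in $z^{-1/2}\cO((x))$.
\end{proof}

\subsection{Conclusion}

\begin{corollary}\label{cor:upper}
Every Hodge integral of genus $g$ and $\lambda$-degree $d$ has valuation at least $-b(g,d)$.
\end{corollary}
\begin{proof}
A non-zero integral without markings has $d=3g-3\ge g$. Then $b(g,d)=\nu(T_{2g})$, and Theorem~\ref{thm:Holmes} applies. So let $n\ge1$.

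For $\ba$ and $\Phi$ as in Proposition~\ref{prop:Vir}, equation \eqref{eq:Mumford} gives $F_\ba=(e^{-\gamma_\ba}\Phi e^\gamma)\cdot F_\lin$.
By Propositions~\ref{prop:linear} and~\ref{prop:stable}, $F_\ba$ is bounded.
The integral \eqref{eq:Fa} is a homogeneous polynomial $I(\ba)$ of degree $d$.
After rescaling by a unit, we obtain $\nu(I(\ba))\ge-b(g,d)$ for all $\ba\in\cO^r$ such that $\sum_ia_i^{p-2}$ is a unit.
Suppose that some coefficient of $I$ had smaller valuation.
Dividing by a coefficient of least valuation and reducing would give a non-zero polynomial over $\overline{\mathbb{F}}_p$ that vanishes outside a hypersurface, which is impossible.
Up to sign, every Hodge integral with $n\ge1$ is a coefficient of such a polynomial $I$.
\end{proof}

\section{Linear Hodge integrals with extremal denominators}\label{sec:lower}

In this section we show that Corollary~\ref{cor:upper} is sharp.
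We use the series $R$ and $S$ of Section~\ref{sec:linear} with $c=0$.

\subsection{The logarithm of $R$}

\begin{lemma}\label{lem:log}
The series $\log R$ is admissible and lies in $\cA$.
\end{lemma}
\begin{proof}
We saw in the proof of Proposition~\ref{prop:linear} that $S$, written in terms of $y$ and $\delta^{\pm1}$, has weights at least $-2$.
Let $P_l$ be the polynomial of degree $l+1$ with $P_l(j)=\sum_{0\le i<j}i^l$.
Then $\sM$ is $e^P$ followed by evaluation at $y=1$, where
\[
P=-\sum_{l\ge1}\frac{\delta^{2l}}{lz^l}P_l(y\partial_y).
\]
The series $S^{(r)}=\log(e^{rP}e^S)$ has coefficients polynomial in $r$ and satisfies $\partial_rS^{(r)}=e^{-S^{(r)}}Pe^{S^{(r)}}$.
Each term on the right is a multiple of $\delta^{2l}$ times at most $l+1$ derivatives of $S^{(r)}$ in $y$.
By induction on the power of $r$, all weights in $S^{(r)}$ are at least $-2$.
The same then holds for $S'=\log\sM(e^S)$.
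By Proposition~\ref{prop:Burgers}, $Re^{-S'}=e^{-S'}\nabla^{-1}e^{S'}$ is a series in the $(h\partial)^jS'$ with $j\ge1$, so its weights are non-negative.
As $R=1$ at $\eps=t=0$, it follows that $\log R$ is admissible.

Let $L$ be the part of $\log R$ of total degree less than $n$ in $\eps$ and $t$, and suppose that $L\in\cA$.
The part of degree $n$ is also that of $Re^{-L}$, which lies in $\cA$ by Lemma~\ref{lem:PD} and Proposition~\ref{prop:linear}. Induction completes the proof.
\end{proof}

We need three terms of $\log R$.
The formula of Faber--Pandharipande \cite[Theorem~2]{FP} and Dijkgraaf's two-point function (see \cite[\S4]{LX09}) read
\begin{gather}
R|_{t=0}=\left(\frac{\sinh(hz/2)}{hz/2}\right)^{z/\delta^2-1},\label{eq:onepoint}\\
\sum_{g,k,l}\langle\tau_0\tau_k\tau_l\rangle_g\,\eps^{2g}z^kx^l=e^{\eps^2(z^3+x^3)/24}\sum_{i\ge0}\frac{(\eps^2zx(z+x))^i}{4^i(2i+1)!!}.\label{eq:twopoint}
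\end{gather}
They show that the coefficients of $\eps^2$, $\eps^{2s}t_s$ and $\eps^{2s}\delta^{2s-2}$ in $\log R$ are
\begin{equation}\label{eq:three}
\frac{z^3}{24},\qquad\alpha=\frac{z^p}{4^s\,p!!},\qquad\beta=\frac{B_{p-1}\,z^p}{(p-1)\,(p-1)!}.
\end{equation}
Here $\nu(\alpha)=-1$, and $\nu(\beta)=-1$ by the von Staudt--Clausen theorem.

\subsection{The extremal integrals}

\begin{proposition}\label{prop:extremal}
Let $g\ge1$, write $q=q(g)=m+j$ with $m,j\ge0$, and put $k=3g-2-q(s-1)$. Then
\[
\nu\left(\int_{\M_{g,m+1}}\psi_1^s\cdots\psi_m^s\,\psi_{m+1}^k\,\lambda_{j(s-1)}\right)=-q-\nu(j!).
\]
\end{proposition}
\begin{proof}
Define the \emph{excess} of a monomial $\eps^{2g'}\delta^{2d}t_{k_1}\cdots t_{k_n}$ to be
\[
d+\sum_i\max\{k_i-1,0\}-(s-1)\,q(g').
\]
By Lemma~\ref{lem:log}, the monomials of $\log R$ satisfy $d+\sum_i(k_i-1)\ge g'-1$.
Their excess is therefore non-negative, and it is positive when $g'>s$.
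Those of excess zero that involve no $t_i$ with $i\ne s$ are the three monomials of \eqref{eq:three}.

Expand $R$ as a sum of products $\prod_iX_i^{n_i}/n_i!$, where the $X_i$ are distinct terms of $\log R$.
Let $X_i$ contain $\eps^{2g_i}$, put $r_i=g_i-sq(g_i)$, and let $N=\sum_in_ir_i$.
Then $X_i\in\eps^{2r_i}\cA$.
Applying Lemma~\ref{lem:PD} to the factors with $r_i=0$, we see that the product lies in $(\eps^{2N}/N!)\cA$.
If $N\ge s$, it lies in $p\cA$ by \eqref{eq:Legendre}.
If $N<s$, its excess is the sum of the excesses of its factors, counted with multiplicity.

This has two consequences. First, all terms of $R$ of negative excess lie in $p\cA$.
Second, consider $\eps^{2g}\delta^{2j(s-1)}t_s^m/m!$, which has excess zero.
Modulo $p\cA$, only one product contributes to its coefficient in $R$, and the contribution is
\[
\frac{(z^3/24)^{g-qs}}{(g-qs)!}\cdot\alpha^m\cdot\frac{\beta^j}{j!}.
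\]
This has valuation $-q-\nu(j!)=-b(g,j(s-1))$, so the coefficient in $R$ has the same valuation.
By homogeneity, the coefficient belongs to $R_{k+2}$.

Up to sign, the integral in the statement is the corresponding coefficient of $\partial_kF_\lin$.
In \eqref{eq:unstring}, the summands other than $R_{k+2}$ contribute only through monomials $\eps^{2g}\delta^{2j(s-1)}t_{k_1}\cdots t_{k_m}$ of $R$ with all $k_i\le s$ and some $k_i<s$.
These have negative excess, so they do not affect the valuation.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In genus $0$ all the integrals are integers, so let $g\ge1$.
For $p\in\{2,3\}$ we have $\nu_p(T_{2g})=\nu_p(24^gg!)$.
As in \cite{Hol}, the claim then follows from Theorem~\ref{thm:Holmes} and $\langle\tau_{3g-2}\rangle_g=1/(24^gg!)$.
For $p\ge5$, Corollary~\ref{cor:upper} gives $\nu(\D_{g,d})\le b(g,d)$.
Proposition~\ref{prop:extremal} with $j=\min\{q(g),\lfloor d/(s-1)\rfloor\}$ gives equality.
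\end{proof}

\section{Proofs of the corollaries}\label{sec:cor}

Parts (i)--(iii) of Conjecture~\ref{conj:LX} are the case $d=0$ of Theorem~\ref{thm:main}.
Part (iv) follows from Proposition~\ref{prop:extremal} with $j=0$ and the next statement, which therefore completes the proof of Corollary~\ref{cor:LX}.

\begin{proposition}
Let $q=q(g)\ge1$. Suppose that $1\le n\le q$, or that $n=q+1$ and $k_1<s$. Then $\nu(\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_g)>-q$.
\end{proposition}
\begin{proof}
For integers $g,m\ge0$, say that a number has \emph{type} $(g,m)$ if its valuation is at least $-q(g)$, with strict inequality when $m<q(g)$.
Types add under multiplication, and the numbers of a given type form a $\ZZ_p$-module.
By \eqref{eq:Legendre}, $1/g!$ has type $(g,0)$.
Also $1/(2g+1)!!$ has type $(g,1)$.
Indeed, $\nu((2g+1)!!)\le q(g)-\nu(g!)$, which suffices unless $g=p-1$, and $\nu((2p-1)!!)=1$.

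Set $\delta=0$. By the Witten--Kontsevich theorem, $R_N$ is the Gelfand--Dickey polynomial \cite{GD} in $\eps^2$ and the derivatives $w_j=\partial^jw$.
These polynomials are determined by the equation
\[
(u-2w)Y^2-\tfrac{\eps^2}{4}\bigl(2Y\partial^2Y-(\partial Y)^2\bigr)=u,\qquad Y=1+\sum_{N\ge1}(2N-1)!!\,R_Nu^{-N},
\]
so $(2N-1)!!\,R_N$ has coefficients in $\ZZ[1/2]$.
Let $r_{k,g}(j_1,\dots,j_l)$ be the coefficient of $\eps^{2g}$ in $\partial^lR_{k+1}/\partial w_{j_1}\cdots\partial w_{j_l}$, evaluated at $(w_0,w_1,w_2,\dots)=(0,1,0,\dots)$. Then
\begin{equation}\label{eq:GD}
\nu\bigl(r_{k,g}(j_1,\dots,j_l)\bigr)\ge-\nu\bigl((2k+1)!!\bigr).
\end{equation}
For a list $J$ of $m$ indices, write $\tau_J=\prod_{j\in J}\tau_j$. The chain rule gives
\begin{equation}\label{eq:chain}
\langle\tau_0\tau_k\tau_J\rangle_g=\sum r_{k,g_0}(j_1,\dots,j_l)\prod_{i=1}^l\langle\tau_0^{j_i+2}\tau_{J_i}\rangle_{g_i}.
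\end{equation}
The sum runs over the partitions of $J$ into non-empty blocks $J_1,\dots,J_l$, over all $j_i\ge0$, and over $g_0+\dots+g_l=g$.
The terms with $(g_0,l)=(g,m)$ add up to $r_{k,g}(J)$.

\textit{Claim: $\langle\tau_0\tau_k\tau_J\rangle_g$ and $r_{k,g}(J)$ have type $(g,m)$.}

We use induction on $g+m$.
The factor $\langle\tau_0^{j_i+2}\tau_{J_i}\rangle_{g_i}$ has type $(g_i,|J_i|-1)$.
For $g_i=0$ it is an integer, and for $g_i>0$ this follows from the string equation and the inductive hypothesis.
So by \eqref{eq:chain}, the two numbers in the claim differ by a number of type $(g,m)$, and it suffices to treat either one.
For $m\le1$, the first has the required type by \eqref{eq:onepoint} and \eqref{eq:twopoint}.
For $m\ge2$, the first is symmetric in $k$ and the entries of $J$, and it vanishes unless these add up to $3g-1+m$.
We may therefore assume $k\le g$.
Then $r_{k,g}(J)$ has type $(g,1)$ by \eqref{eq:GD}, and the claim follows.

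If $k<s$, then every $r_{k,g_0}(j_1,\dots,j_l)$ lies in $\ZZ_p$ by \eqref{eq:GD}, and so has type $(g_0,0)$.
For $m\ge1$, equation \eqref{eq:chain} then shows that $\langle\tau_0\tau_k\tau_J\rangle_g$ even has type $(g,m-1)$.

By \eqref{eq:unstring}, $\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_g$ is an integer combination of numbers $\langle\tau_0\tau_{k_1'}\cdots\tau_{k_n'}\rangle_g$ with $k_i'\le k_i$ for $i<n$.
Under either hypothesis these have type $(g,q-1)$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
The numbers $\langle\tau_{3g-2}\rangle_g$ and $\langle\tau_s^q\tau_k\rangle_g/q!$ show, by Proposition~\ref{prop:extremal}, that $T_{2g}$ divides the least common denominator in $\lambda$-degree zero.

For the converse we use the argument of \cite[\S2]{Hol}.
It pulls the integrand back to the level covers of $\M_g$, and so proves that $T_{2g}\int_{\M_g}\theta\in\ZZ$ for every product $\theta$ of Chern classes of vector bundles.
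Let $\pi_n\colon\M_{g,n}\to\M_g$ be the forgetful map.
By the projection formula, it suffices to write $\pi_{n*}(\psi_1^{k_1}\cdots\psi_n^{k_n})/|\Aut(k)|$ as an integer polynomial in such Chern classes.

Let $c(x)=\sum_{k\ge2}c_kx^k$ have indeterminate coefficients, and factor $1-c(x)/x=\prod_i(1-y_ix)$ formally.
The pushforward formula for $\psi$ classes \cite{AC}, in exponential form, is
\begin{equation}\label{eq:kappa}
\sum_{n\ge0}\frac{1}{n!}\,\pi_{n*}\bigl(c(\psi_1)\cdots c(\psi_n)\bigr)=\prod_i\exp\Bigl(\sum_{j\ge1}\frac{y_i^j\kappa_j}{j}\Bigr).
\end{equation}
Let $\pi$ be the universal curve, $\varkappa=c_1(\omega_\pi)$, and $N=R\pi_*\omega_\pi^{2}-R\pi_*\omega_\pi$.
As $\varkappa$ vanishes on the locus of nodes, Grothendieck--Riemann--Roch gives $\mathrm{ch}(N)=\pi_*(\varkappa e^{\varkappa})=\sum_j\kappa_j/j!$.
So the $i$-th factor in \eqref{eq:kappa} is the inverse of the Chern polynomial of $N$ evaluated at $-y_i$.
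The $c_k$ are the elementary symmetric functions of the $y_i$ up to sign.
Hence the coefficient of $c_{k_1}\cdots c_{k_n}$ in \eqref{eq:kappa} is an integer polynomial in the Chern classes of $\pi_*\omega_\pi^2$ and $\EE$.
This coefficient is the class in question.
\end{proof}

\end{document}
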